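# When critical scaling of icosahedral clusters forces a phase transition in metallic glass-forming liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of liquid CuZr show that clusters of interpenetrating icosahedra obey a percolation scaling law with exponents $\tau=2.05$ and $\sigma=0.4$. It has been conjectured that the extrapolated threshold $T_c$ is a phase transition connected with glassy slowdown. We prove that the scaling law implies such a transition unless one integral of the scaling function vanishes. This integral cannot vanish if the function stays at or below its initial plateau. For the reported exponents, the icosahedral susceptibility then diverges at least as $(T-T_c)^{-3/4}$, and the relaxation time of the number of icosahedra in molecular dynamics at least as $(T-T_c)^{-3/8}$, along a sequence of temperatures tending to $T_c$. The exponents rise to $7/4$ and $7/8$ if the heat capacity is bounded. A second inequality, for Monte Carlo dynamics, holds for any shape of the scaling function: either the cluster population responds divergently slowly to cooling, or the residence time in clusters of size at least $S$ vanishes at least as fast as $S^{-\sigma}$. The proofs treat the exact Voronoi index and assume no decay of correlations.

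## Introduction

Whether the slowdown of a supercooled liquid reflects an equilibrium transition is still undecided. Metallic liquids offer a concrete candidate, because their icosahedral short-range orders (ISROs) join into clusters that grow on cooling [1,2].

Wu *et al.* [3] made this picture quantitative for Cu$_{50}$Zr$_{50}$. Between 1000 and 1600 K they found that the number of clusters of $S$ icosahedral centres follows
$$n(S,T)\propto S^{-\tau}f(S\epsilon^{1/\sigma}),\qquad \epsilon=1-T_c/T, \tag{1}$$
with $\tau=2.05$, $\sigma=0.4$ and $T_c=700$ K. They described $f$ as a plateau followed by a rapid decay, and suggested that a liquid cooled without crystallizing would undergo a structural transition that underlies glass formation. Later studies have associated arrest with the percolation of five-fold clusters [4] or of immobile particles [5,6]. These links rest on measured or simulated correlations.

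Percolation alone cannot establish such a link. Independent sites that are refreshed at unit rate percolate with no thermodynamic singularity, and their total number relaxes in unit time. In the plane they even have $\tau=187/91\approx2.055$ and $\sigma=36/91\approx0.396$ [7], practically the CuZr values. Any implication must therefore use more than the exponents.

Here we prove two such implications. Result 1 derives a singular free energy, a diverging susceptibility and a diverging relaxation time from the shape of $f$. Result 2 derives a diverging response time from the persistence of large clusters.

Several ingredients are classical:

- the cluster-number sum rule [7,8] and its violation in Fisher's droplet model [9];
- the exponent inequalities of Rushbrooke and Griffiths [10], and the related fluctuation bound for glass formers [11];
- bounds on relaxation times in terms of susceptibilities, for smooth observables or lattice spins [12];
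- the relation between derivatives and pivotal sites in independent percolation [13].

Two estimates that are, to our knowledge, new carry these ideas over to the icosahedral network. Equation (9) controls the discontinuous Voronoi count under Newtonian dynamics, even at a critical point. Equation (11) bounds the temperature derivative of a cluster population by its turnover rate, without independence, monotonicity or mixing.

The scaling law is our hypothesis. We do not prove that it holds for CuZr down to $T_c$, and we report no simulations.

## Results and Discussions

### Scaling law and the icosahedral fraction

We consider $N$ atoms in equilibrium with a smooth finite-range potential, such as an embedded-atom potential. The model and its local regularity assumptions are given in Methods. Let $A$ be the number of atoms with Voronoi index $\langle0,0,12,0\rangle$, and let $H$ be the configurational enthalpy. Put
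$$p_N=\langle A\rangle/N,\qquad h_N=\langle H\rangle/N,\qquad \chi_N=\operatorname{Var}(A)/N .$$
We assume that $p_N$ and the cluster numbers per atom have limits $p(T)$ and $n(S,T)$ as $N\to\infty$. With $\beta=1/k_BT$, one has $\beta_c-\beta=\beta_c\epsilon$. The letters $c$ and $C$ denote positive constants independent of $N$, $S$, $\epsilon$ and time.

We allow corrections to equation (1) by writing, for $T>T_c$,
$$n(S,T)=n(S,T_c)\,[\,g(S\epsilon^{1/\sigma})+e(S,\epsilon)\,],\qquad b=\frac{\tau-2}{\sigma}. \tag{2}$$
The *scaling law* means equation (2) with the following conditions:

1. $S^\tau n(S,T_c)\to a>0$ as $S\to\infty$, with $\tau>2$ and $\sigma>0$.
2. $g$ is continuous, tends to zero at infinity, and satisfies $|1-g(y)|\le Cy^\kappa$ for some $\kappa>\tau-2$.
3. $\sum_S S\,n(S,T_c)|e(S,\epsilon)|=o(\epsilon^b)$.
4. There is no percolation above $T_c$, so $p(T)=\sum_S S\,n(S,T)$ there.

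Equation (1) is the case $g=f/f(0)$, $e=0$, and the CuZr exponents give $b=1/8$. For $b<1$, condition 3 also admits any smooth temperature-dependent prefactor.

Let $P_c=p(T_c)-\sum_S S\,n(S,T_c)\ge0$ be the fraction of atoms in unbounded clusters at $T_c$. With $\delta=\epsilon^{1/\sigma}$, conditions 3 and 4 give
$$p(T_c)-p(T)=P_c+\epsilon^b\,\delta\sum_S[S^\tau n(S,T_c)]\,(S\delta)^{1-\tau}[1-g(S\delta)]+o(\epsilon^b).$$
This contains a Riemann sum in $y=S\delta$. We may take $\kappa<\tau-1$, so that its terms are dominated by the decreasing integrable function $Cy^{1-\tau}\min(1,y^\kappa)$. Therefore
$$p(T_c)-p(T)=P_c+[aJ+o(1)]\,\epsilon^b,\qquad J=\int_0^\infty y^{1-\tau}[1-g(y)]\,dy . \tag{3}$$

The condition $J=0$ is the sum rule of lattice percolation [7,8]. There it follows from the density being a control parameter. In a liquid the icosahedral fraction is an observable, and $J$ need not vanish. If $J\ne0$, then for small $\epsilon$, whether or not $P_c=0$,
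$$|p(T_c)-p(T)|\ge c\,\epsilon^b . \tag{4}$$
In particular, **a scaling function that never exceeds its plateau has $J>0$**.

### Thermodynamic singularity and diverging relaxation time

Define the relaxation time $t_r$ as the first time at which $\operatorname{Cov}(A(t),A(0))/\operatorname{Var}(A)$ falls to $1/e$. The free energy at $T_c$ in a field $\lambda$ conjugate to $A$ is described by
$$\psi_N(\lambda)=N^{-1}\ln\big\langle e^{\lambda(A-\langle A\rangle)}\big\rangle_{T_c}.$$
Write $\Delta h_N=h_N(T)-h_N(T_c)$, and choose $\alpha\in[0,1]$ such that $\limsup_N\Delta h_N\le C\epsilon^{1-\alpha}$. The choice $\alpha=1$ is always allowed. The choice $\alpha=0$ is allowed if the heat capacity per atom is bounded.

**Result 1.** *Suppose that the scaling law holds with $J\neq0$, and that $\gamma=2-\alpha-2b>0$. For every sufficiently small $\epsilon$ and all sufficiently large $N$, there is a temperature in $[T_c,T]$ at which*
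$$\chi_N\ge c\,\epsilon^{-\gamma},\qquad t_r\ge\begin{cases}c\,\epsilon^{-\gamma/2}&\text{for molecular dynamics},\\ c\,\epsilon^{-\gamma}&\text{for Brownian or Monte Carlo dynamics}.\end{cases} \tag{5}$$
*Moreover, for all small $\lambda$ of one sign,*
$$\liminf_{N\to\infty}\psi_N(\lambda)\ge c\,|\lambda|^{(2-\alpha)/(2-\alpha-b)} . \tag{6}$$
*Hence no limiting free energy is twice differentiable at $\lambda=0$.*

For $\tau=2.05$ and $\sigma=0.4$, the lower bounds scale as follows.

| Heat capacity | $\chi_N$ | $t_r$, molecular dynamics | $t_r$, Brownian or Monte Carlo | $\psi$ |
|---|---|---|---|---|
| Unrestricted | $\epsilon^{-3/4}$ | $\epsilon^{-3/8}$ | $\epsilon^{-3/4}$ | $\lvert\lambda\rvert^{8/7}$ |
| Bounded | $\epsilon^{-7/4}$ | $\epsilon^{-7/8}$ | $\epsilon^{-7/4}$ | $\lvert\lambda\rvert^{16/15}$ |

The divergences need only $b<1/2$ in the first row and $b<1$ in the second, so they tolerate large errors in the fitted exponents.

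*Proof.* The fluctuation formulas are
$$\partial_\beta p_N=-\operatorname{Cov}(A,H)/N,\qquad \partial_\beta h_N=-\operatorname{Var}(H)/N .$$
The Cauchy–Schwarz inequality gives $|\partial_\beta p_N|^2\le\chi_N|\partial_\beta h_N|$. Integrating and applying that inequality again,
$$[p_N(T_c)-p_N(T)]^2\le\Delta h_N\int_\beta^{\beta_c}\chi_N\,d\beta'\le\beta_c\,\epsilon\,\Delta h_N\max_{[T_c,T]}\chi_N . \tag{7}$$
Together with equation (4), this proves the bound on $\chi_N$.

For the free energy, let $I$ be the relative entropy of the ensemble at $T$ with respect to that at $T_c$. The two relative entropies between these ensembles are non-negative and sum to $N\beta_c\epsilon\Delta h_N$. Jensen's inequality therefore gives
$$\psi_N(\lambda)\ge\lambda[p_N(T)-p_N(T_c)]-I/N\ge\lambda[p_N(T)-p_N(T_c)]-\beta_c\epsilon\,\Delta h_N . \tag{8}$$
By equation (3), $p(T)-p(T_c)$ has a fixed sign for small $\epsilon$. For $\lambda$ of that sign,
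$$\liminf_N\psi_N(\lambda)\ge c|\lambda|\epsilon^b-C\epsilon^{2-\alpha}.$$
Choosing $\epsilon^{2-\alpha-b}=c|\lambda|/2C$ proves equation (6). The exponent there is below 2 because $\gamma>0$. A limit of $\psi_N$ is non-negative and vanishes at zero, so it would be $O(\lambda^2)$ if it were twice differentiable there.

For the dynamics, we prove in Methods that
$$\big\langle[A(t)-A(0)]^2\big\rangle\le CN(1+t)^w, \tag{9}$$
where $w=2$ for molecular dynamics and $w=1$ for Brownian or Monte Carlo dynamics. The constant stays bounded however long-ranged the correlations become. If $t_r$ is finite, the left side at $t=t_r$ equals $2(1-e^{-1})N\chi_N$. Thus $(1+t_r)^w\ge c\chi_N$, which completes the proof. ∎

The normalization of $n$ in equation (1) does not matter. An arbitrary positive prefactor cancels in $p(T)/n(1,T)$, which for $T>T_c$ equals $\zeta(\tau-1)-[J+o(1)]\epsilon^b$. So equation (4) holds for $p$ or for $n(1,T)$. Equation (5) then holds for $A$ or for the number of isolated ISROs, which also obeys equation (9).

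The only way to escape Result 1 is $J=0$, and for $\tau$ near 2 this demands a large overshoot. Let $G=\max g$. Suppose that $g\le1$ on $[0,y_1]$, and that $g(y)\le Ge^{1-y/y_2}$ beyond some $y_2\ge y_1$. Then
$$0=J\ge\int_{y_1}^\infty y^{1-\tau}(1-g)\,dy\ge y_1^{2-\tau}\Big[\frac1{\tau-2}-G\Big(1+\ln\frac{y_2}{y_1}\Big)\Big],$$
so that
$$G\ge\frac{1}{(\tau-2)\,[1+\ln(y_2/y_1)]} . \tag{10}$$
For $\tau=2.05$ and a cutoff within three decades of the plateau, this gives $G>2.5$.

The simulations of ref. [3] have $\epsilon\ge0.3$, and hence $y\ge0.049$. If their plateau is the true small-$y$ limit and is not exceeded, Result 1 applies. If the liquid is regular at $T_c$ and obeys the scaling law, the apparent plateau must instead conceal a maximum. In that case $n(S,T)$ at fixed large $S$ must rise and then fall as $T$ approaches $T_c$, which can be tested.

### Persistence of the icosahedral network

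Large clusters are often pictured as a long-lived backbone, and their lifetimes have been compared with structural relaxation times in simulations [4]. In independent percolation, by contrast, cluster observables can become faster at the threshold [14]. We now relate persistence to slow response in an interacting liquid, for any value of $J$.

In this subsection the volume is a prescribed smooth function of temperature, and the atoms have a small hard core in reduced coordinates. The dynamics is single-atom Metropolis Monte Carlo, with time measured in sweeps.

Let $M$ be the number of icosahedral centres in clusters of size at least $S$, and put $m_S=\langle M\rangle/N$. In equilibrium, atoms enter and leave this population at the same mean rate $N\Phi_S$. Their mean residence time is $\theta_S=m_S/\Phi_S$. Every exit is counted, including brief ones.

Let $W=d(\beta U)/d\beta$ at fixed reduced coordinates, where $U$ is the potential energy. Let $P_t$ be the evolution operator. After a small step $\delta\beta$, the initial distribution has density $1+\delta\beta(W-\langle W\rangle)$ relative to the new equilibrium, to first order. By reversibility, the mean of $M$ has changed after time $t$ by $-\delta\beta\,K(t)$, where
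$$K(t)=\operatorname{Cov}(M,W)-\operatorname{Cov}(M,P_tW).$$
The equilibrium response corresponds to $\operatorname{Cov}(M,W)=-N\partial_\beta m_S$. Define the response time $t_S$ as the first time at which $|K(t)|\ge\frac12|\operatorname{Cov}(M,W)|$.

**Result 2.** *Without any scaling assumption,*
$$\theta_S\,|\partial_\beta\ln m_S|\le C\,t_S(1+t_S)^3 . \tag{11}$$
*If the scaling law holds, there is a constant $y_0$ with the following property. For small $\epsilon$, $S=\lceil y_0\epsilon^{-1/\sigma}\rceil$ and all sufficiently large $N$, there is a temperature in $[T_c,T]$ at which*
$$\theta_S\le C\,S^{-\sigma}\,t_S(1+t_S)^3 . \tag{12}$$

*Proof.* Write $\Delta F$ for the change of $F$ in one move. The Dirichlet form is
$$\mathcal E(F,F')=\tfrac12\Big\langle\sum_{\rm moves}(\text{rate})\,\Delta F\,\Delta F'\Big\rangle ,$$
and $K(t)=\int_0^t\mathcal E(M,P_uW)\,du$. We show in Methods that every allowed move satisfies
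$$|\Delta P_uW|\le C(1+u)^3 . \tag{13}$$
The rate-weighted mean of $|\Delta M|$ is at most the total rate of entries and exits, $2N\Phi_S$. Hence $|K(t)|\le CN\Phi_S\,t(1+t)^3$. Setting $t=t_S$ and dividing by $N\Phi_S$ proves equation (11).

Now choose $y_0$ so that $g\le1/4$ on $[y_0,\infty)$. In the limit $N\to\infty$, one has $m_S=p-\sum_{S'<S}S'n(S',T)$. The scaling law then gives
$$m_S(T_c)\ge c\,\epsilon^b,\qquad m_S(T)\le\tfrac14m_S(T_c)+o(\epsilon^b).$$
For small $\epsilon$ and large $N$, it follows that $m_S(T)\le m_S(T_c)/2$. By the mean value theorem, $\partial_\beta\ln m_S\ge\ln2/(\beta_c\epsilon)$ at some intermediate temperature. Since $\epsilon\le CS^{-\sigma}$, equation (12) follows from equation (11). ∎

A network whose residence time stays bounded below therefore forces $t_S\ge c\,\epsilon^{-1/4}$. Conversely, a bounded response time forces $\theta_S\le CS^{-0.4}$ for the CuZr exponent.

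To summarize, the conjectured transition of ref. [3] follows from the scaling law whenever $J\ne0$, with explicit bounds on its static and dynamic exponents. To avoid both kinds of slowdown derived here, the scaling function must overshoot and residence in large clusters must become arbitrarily brief. The diverging times describe the collective relaxation of icosahedral order. We have not shown that self-diffusion stops or that a Vogel–Fulcher law holds. Determining $J$ for CuZr requires equilibrium data closer to $T_c$.

## Methods

### Model and dynamics

The atoms occupy a periodic cube of volume $V$. Their positions $x$ are rescaled to unit number density. The indices $\mu,\nu$ label the $3N$ coordinates, and we write $U_\mu=\partial_\mu U$ and $U_{\mu\nu}=\partial_\mu\partial_\nu U$.

The energy $U$ is a sum of twice continuously differentiable site energies of finite range. It may include a term that suppresses crystallization. The equilibrium weight is $V^Ne^{-\beta H}$, where $H$ is $U+PV$ plus a smooth wall confining $V/N$ to a compact interval of positive values. The proof of Result 1 also applies at fixed volume.

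The Voronoi cell of atom $i$ is built from the atoms within a reduced cutoff $r_c$. Its icosahedral indicator is $a_i(x)$, so $A=\sum_i a_i$ does not depend on $V$. Two centres are linked if each is a Voronoi neighbour of the other.

Call a family of single-atom quantities $F_i$ *tame* if $N^{-1}\sum_i\langle|F_i|^q\rangle\le C_q$ for every $q\ge1$. For Result 1 we assume the following, uniformly in $N$ and in $T$ near $T_c$:

- The enthalpy per atom is bounded.
- For each $k$, the $k$-point correlation function is bounded by a constant $C_k$.
- The largest of $|U_\mu|$, $|U_{\mu\nu}|$ and $|V\partial_VU_\mu|$, with $\mu$ belonging to atom $i$, is tame.

These are local bounds of the type known for superstable interactions [15]. They place no restriction on the range of correlations.

The number $Z_i(R)$ of atoms within any fixed distance $R$ of atom $i$, including $i$, is then tame. Products of tame families are tame by Hölder's inequality. Sums over neighbours are also tame, because
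$$\sum_i\Big|\sum_{|x_j-x_i|\le R}F_j\Big|^q\le\sum_jZ_j(2R)^q|F_j|^q .$$

We consider three kinds of dynamics, each stationary with the configurational distribution above.

*Molecular dynamics* has differentiable trajectories. Given the configuration, the second-moment matrix of the velocities $\dot x_\mu$ is at most $C$ times the identity, and the mean square of $\dot V/V$ is at most $C/N$. This covers Newtonian dynamics, inertial Langevin dynamics, and Nosé–Hoover dynamics with a barostat mass proportional to $N$. Every continuously differentiable observable $B$ then obeys $\langle\dot B^2\rangle\le CQ(B)$, where
$$Q(B)=\big\langle|\nabla_xB|^2+N^{-1}(V\partial_VB)^2\big\rangle .$$

*Brownian dynamics* is a reversible diffusion whose Dirichlet form satisfies $\mathcal E(B,B)\le CQ(B)$.

In *Monte Carlo dynamics*, each atom attempts at unit rate a symmetrically distributed displacement of length at most one, accepted by the Metropolis rule. For Result 1, reversible volume moves and identity swaps may be added, since they leave $A$ unchanged.

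### Mean-square change of the icosahedral count

We prove equation (9), writing $\|F\|=\langle F^2\rangle^{1/2}$. For reversible dynamics, the spectral theorem gives
$$\|F(t)-F(0)\|^2\le2t\,\mathcal E(F,F). \tag{14}$$
A displacement of atom $i$ changes $A$ by at most the sum of $Z_i(r_c)$ before and after the move. Detailed balance then gives $\mathcal E(A,A)\le2\sum_i\langle Z_i(r_c)^2\rangle\le CN$. This settles the Monte Carlo case.

For continuous motion, $A$ jumps and has no square-integrable gradient. Simply smoothing it would leave an error whose variance is uncontrolled near a critical point. We instead split it into a differentiable part and a divergence term whose variance is $O(N)$. The use of forces in this splitting is related to force-based estimators of densities [16].

*Step 1: nearly degenerate cells are rare.* Put $z_j=x_j-x_i$. The cell of atom $i$ is the intersection of the half-spaces $\{v:2v\cdot z_j\le|z_j|^2\}$ with $|z_j|<r_c$. Consider three types of polynomial:

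- $|z_j|^2-r_c^2$;
- the $3\times3$ determinants with rows $z_j$;
- the $4\times4$ determinants with rows $(z_j,|z_j|^2)$.

When none vanishes, their signs determine which triples of planes meet at vertices of the cell, and hence determine $a_i$. Each has degree at most five and involves at most five atoms.

Set $R=r_c+2\sqrt3$. For $r\le1$, only atoms within $R$ of atom $i$ can affect its cell anywhere on the cube $x+r[-1,1]^{3N}$. Let $E_i(r)$ be the event that a polynomial formed from these atoms vanishes somewhere on that cube. Outside $E_i(r)$, the indicator $a_i$ is constant on the cube.

On $E_i(r)$, some polynomial has absolute value at most $Cr$ at $x$. For a fixed non-zero polynomial of degree at most five, the subset of a bounded box where this happens has volume at most $Cr^{1/5}$ [17]. The bounds on the correlation functions give $N^{-1}\sum_i\Pr[E_i(r)]\le Cr^{1/5}$. Define
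$$Y_i=\int_0^1\mathbf 1_{E_i(r)}\,\frac{dr}{r}.$$
The events $E_i(r)$ increase with $r$, so $Y_i>y$ implies $E_i(e^{-y})$. Thus $Y_i$ has an exponential tail on average over $i$, and is tame.

*Step 2: the splitting.* Let the variables $\xi_\mu$ be independent, with a smooth even density $\varphi$ supported in $[-1,1]$. Denote their joint density by $\rho$ and averages over them by $\mathbb E$. For $0<r_0<1$, define
$$A_r(x)=\mathbb E\,A(x+r\xi),\qquad X_\mu(x)=\int_{r_0}^1\mathbb E[\xi_\mu A(x+r\xi)]\,dr .$$
These functions are smooth, and $\partial_rA_r=\sum_\mu\partial_\mu\mathbb E[\xi_\mu A(x+r\xi)]$. Hence $A_1-A_{r_0}=\sum_\mu\partial_\mu X_\mu$, which we rewrite as
$$A_{r_0}=B+D,\qquad B=A_1-\beta\sum_\mu U_\mu X_\mu,\qquad D=\sum_\mu(\beta U_\mu-\partial_\mu)X_\mu . \tag{15}$$

*Step 3: local bounds.* Since $\mathbb E\xi_\mu=0$, the term $a_i$ contributes to $X_\mu$ only if atom $i$ is within $R$ of the atom carrying $\mu$. So $|X_\mu|$ is at most the neighbour count $Z(R)$ of that atom. Furthermore,
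$$\partial_\nu\mathbb E[\xi_\mu a_i(x+r\xi)]=-\frac1r\int\frac{\partial(\xi_\mu\rho)}{\partial\xi_\nu}\,a_i(x+r\xi)\,d\xi .$$
The kernel has absolute integral at most $1+\int|\varphi'|$. Its integral over $\xi_\mu$ vanishes, and so does its integral over $\xi_\nu$. The expression is therefore zero unless $E_i(r)$ occurs and atom $i$ is within $R$ of the atoms carrying both $\mu$ and $\nu$. Integrating over $r$ gives
$$|\partial_\nu X_\mu|\le C\sum_{i\text{ within }R\text{ of both}}Y_i , \tag{16}$$
uniformly in $r_0$. The same differentiation bounds $|\partial_\nu A_1|$ by a constant times a neighbour count.

*Step 4: the two parts.* At each volume, $\beta U_\mu-\partial_\mu$ is the adjoint of $\partial_\mu$ in the equilibrium measure. Its commutator is $[\partial_\mu,\beta U_\nu-\partial_\nu]=\beta U_{\mu\nu}$. Two integrations by parts give the Bochner-type identity [18]
$$\langle D^2\rangle=\sum_{\mu,\nu}\big\langle\partial_\nu X_\mu\,\partial_\mu X_\nu+\beta U_{\mu\nu}X_\mu X_\nu\big\rangle . \tag{17}$$
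Only pairs of atoms at bounded distance contribute, and every factor is bounded by a tame quantity. Thus $\langle D^2\rangle\le CN$, with no appeal to decay of correlations.

Likewise,
$$\partial_\nu B=\partial_\nu A_1-\beta\sum_\mu(U_{\mu\nu}X_\mu+U_\mu\partial_\nu X_\mu)$$
is bounded by a tame quantity. The derivative $V\partial_VB=-\beta\sum_\mu X_\mu V\partial_VU_\mu$ is a sum of $3N$ tame terms, so its mean square is at most $CN^2$. Hence $Q(B)\le CN$.

*Step 5: time evolution.* Stationarity gives
$$\|A_{r_0}(t)-A_{r_0}(0)\|\le2\|D\|+\|B(t)-B(0)\| .$$
For molecular dynamics, the last term is at most $t\|\dot B\|\le Ct\sqrt N$. For Brownian dynamics, it is at most $C\sqrt{tN}$ by equation (14). The constants do not depend on $r_0$. At fixed $N$, the bounded functions $A_{r_0}$ converge to $A$ almost everywhere as $r_0\to0$. This proves equation (9).

The indicator of an isolated ISRO is determined by the cells of atom $i$ and its neighbours. The same proof applies to it, with a larger $R$ and with $Y_i$ summed over neighbours.

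### Spreading of a single move

We prove equation (13) by a finite-speed argument of the kind used for lattice dynamics [19]. Start two copies of the liquid from configurations that differ by one move near the origin. Drive them with the same clocks, proposed displacements and acceptance variables.

Call an atom *discrepant* if its positions $x_j$ and $x_j'$ in the two copies differ. With $|\cdot|$ the periodic distance to the origin, put
$$\Psi=\sum_{j\ \rm discrepant}\big(e^{|x_j|}+e^{|x_j'|}\big).$$
Initially $\Psi\le2e$.

The acceptance of a move depends only on atoms within a fixed distance $R_0$. Because of the hard core, a ball of radius $R_0$ contains at most a fixed number $n_0$ of atoms. There are two ways for $\Psi$ to grow:

- A discrepant atom moves. This multiplies its term by at most $e$.
- Another atom becomes discrepant. It must lie within $R_0$ of a discrepant position $z$, and it adds at most $2e^{R_0+1}e^{|z|}$.

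Each atom attempts moves at unit rate. The mean of $\Psi$ at time $u$ is therefore at most $2e^{1+vu}$, where $v=e-1+2n_0e^{R_0+1}$.

For any $\ell\ge0$, the hard core bounds the number of discrepant atoms by $C(1+\ell)^3+e^{-\ell}\Psi$. Taking $\ell=vu$ bounds its mean by $C(1+u)^3$. Finally, $W$ is a sum of bounded finite-range terms, so its values in the two copies differ by at most a constant times the number of discrepant atoms. Averaging over the dynamics gives equation (13).
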